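\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\Pt}{\mathit{Pt}}
\newcommand{\Void}{\mathit{Void}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\since}{\mathbin{\mathsf{S}}}
\newcommand{\cU}{\mathbin{\mathbf{U}}}
\newcommand{\cS}{\mathbin{\mathbf{S}}}
\newcommand{\cF}{\mathbf{F}}
\newcommand{\cP}{\mathbf{P}}
\newcommand{\frz}[1]{{\downarrow}#1.\,}
\newcommand{\val}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\MTLd}{MTL$^{\downarrow}$}

\title{Runtime Verification of First-order Properties over Out-of-order
Streams in Near-optimal Time}
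\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Out-of-order Monitoring in Near-optimal Time}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Basin, Klaedtke, and Z\u{a}linescu gave a sound and complete monitor for
the real-time logic MTL with freeze quantifiers in settings where
messages are delayed, reordered, or lost. They left its complexity open.
We obtain the same guarantees for metric first-order temporal logic, with
past and unbounded future connectives, in near-optimal time. For a fixed
formula of quantifier rank $k\geq1$, our monitor processes a stream of
size $N$ in time $O(N^k\log N)$. If no subformula has more than one free
variable, the time is $O(N\log N)$. These bounds depend neither on the
order of arrival nor on the numbers in the metric constraints. We show
that the exponents are optimal, unconditionally when rigid predicates are
black boxes, and under the strong exponential time hypothesis without
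such predicates.
\end{abstract}

\section{Introduction}

A monitor for a distributed system learns about the system's actions from
messages, and these may arrive late, in the wrong order, or never. The
monitor should report a violation as soon as the messages it holds
establish one, and it should never have to retract a report. It must also
keep pace with the system, so it cannot reevaluate the specification
after every message.

Basin, Klaedtke, and Z\u{a}linescu~\cite{BKZ17} meet the first two demands
for \MTLd, the extension of MTL with freeze quantifiers. They represent
the monitor's knowledge by a finite word with explicit gaps and evaluate
formulas on it over three truth values. Their main theorem says that
their monitor outputs exactly the Boolean verdicts of this semantics.
They leave its time and space complexity to future work. The journal
version~\cite{BKZ20} adds past connectives and the tool
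POL\'IMON~\cite{Polimon} improves the implementation, but we know of no
running-time guarantee for either. Data values are the bottleneck.
Already for $\frz{x}\Diamond p(x)$, the graph maintained in~\cite{BKZ17}
has a node for each pair of a pending value and a later gap, so it can
grow quadratically.

In this paper, we strengthen that theorem. First, we retain soundness and
completeness while adding first-order quantifiers over an infinite
domain. Negation and the temporal connectives can be nested freely.
Second, we bound the total running time, as shown in
Table~\ref{tab:results}. In particular, formulas with one free variable
per subformula cost amortized logarithmic time per input symbol. Third,
we prove lower bounds. Those in the last two rows of the table hold even
for in-order streams without losses. For these classes, out-of-order
delivery therefore leaves the optimal exponent unchanged.

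\begin{table}[t]
\caption{Total time for a fixed formula and a stream of size $N$. The
width is the largest number of free variables of a subformula. Lower
bounds concern the hardest formula of a class; see
Theorem~\ref{thm:lower} for their hypotheses.}
\label{tab:results}
\centering
\begin{tabular}{l@{\quad}l@{\quad}l}
formulas & upper bound & lower bound\\ \hline
width $\leq1$ & $O(N\log N)$ & $\Omega(N\log N)$ comparisons\\
rank $k\geq2$ & $O(N^k\log N)$ & $\Omega(N^k)$ black-box; $N^{k-o(1)}$ under SETH\\
width $\ell\geq2$ & $O(N^{\ell+1}\log N)$ & $N^{\ell+1-o(1)}$ under SETH
\end{tabular}
\end{table}

The algorithm rests on two steps. We translate the three-valued semantics
exactly into a two-valued logic over dense time in which knowledge only
grows and metric constraints become shifts of the inputs. In this logic,
an interval of time influences its surroundings through a summary of
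constant size, which changes only a constant number of times. We then
store these summaries in one balanced tree that all data values share. A
value incurs cost only at the tree nodes whose intervals mention it.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the
input and cost model. Section~\ref{sec:logic} defines the logic and states
the translation. Section~\ref{sec:monitor} presents the monitor and the
main theorem, and Section~\ref{sec:lower} the lower bounds.
Sections~\ref{sec:related} and~\ref{sec:concl} cover related work and
open questions. The appendices contain the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Intervals and Signals.}
An \emph{interval} is a nonempty convex subset of $\Q$ with rational or
infinite endpoints. A \emph{signal} is a finite union of intervals. We
write $\neg$, $\wedge$, and $\vee$ for complement, intersection, and union
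of signals.

\paragraph{Truth Values.}
We use strong Kleene logic over $\{\true,\false,\bot\}$. Negation swaps
$\true$ and $\false$ and fixes $\bot$. A disjunction is $\true$ if some
disjunct is $\true$, it is $\false$ if all disjuncts are $\false$, and it
is $\bot$ otherwise. Conjunction is dual.

\paragraph{Observations.}
We recall the model of~\cite{BKZ17}. Fix a data domain $D$ and finite
sets of predicate symbols and registers. An \emph{observation} $w$ is a
finite word of letters $(I_i,\sigma_i,\rho_i)$. Here $I_i$ is an
interval, $\sigma_i$ is a partial map from predicate symbols to relations
over $D$, and $\rho_i$ is a partial map from registers to $D$. The initial
observation is the single letter with interval $[0,\infty)$ and empty
maps. An observation is \emph{refined} by the following transformations.
\begin{description}
\item[(T1)] Split a nonsingleton letter at some $\tau\in I_i$ into its
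part before $\tau$ (if nonempty), $\{\tau\}$, and its part after $\tau$.
\item[(T2)] Delete a bounded nonsingleton letter.
\item[(T3)] Extend the maps of a singleton letter.
\end{description}
A position with a singleton interval $\{\tau\}$ is a \emph{time point}
with \emph{timestamp} $\tau$. The other positions are \emph{gaps}. A gap
has empty maps and an interval $(c,d)$ or $[0,d)$, where $c$ is a
timestamp and $d$ is a timestamp or $\infty$. We identify positions with
their intervals. Let $\Pt$ be the set of timestamps and
$\Void:=\Q\setminus\bigcup_iI_i$. Both sets grow under refinement.

\paragraph{Messages and Cost.}
A \emph{message} describes one transformation, and messages may come in
any order in which they are applicable. Each predicate symbol $p$ has a
fixed \emph{background relation} with a constant-time membership test. A
message specifies $\sigma_i(p)$ by listing the finitely many tuples in
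which it differs from the background. Event predicates have an empty
background, and rigid predicates such as $<$ list no tuples. We write
$N\geq2$ for the total number of symbols in the messages received so far,
where a timestamp or data value is one symbol.

We use a random-access machine that adds, subtracts, halves, and compares
rationals, rounds them to multiples of constants derived from the
formula, and compares data values in some linear order, all at unit cost.
On integers of $O(\log N)$ bits, a word RAM suffices.

\section{Metric First-order Temporal Logic}\label{sec:logic}

\subsection{Syntax}

Formulas are given by the following grammar, where $I\subseteq[0,\infty)$
is an interval and $r$ is a register:
\begin{align*}
\phi::={}&\true\mid p(\bar x)\mid\neg\phi\mid\phi\vee\phi\mid
{\downarrow}^{r}x.\,\phi\mid\exists x.\,\phi\mid{}\\
&\phi\until_I\phi\mid\phi\since_I\phi\mid{\bigcirc_I}\phi\mid{\ominus_I}\phi\,.
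\end{align*}
The logic of~\cite{BKZ17} is the fragment without $\exists$, $\since$,
$\bigcirc$, and $\ominus$. We use the usual abbreviations, such as
$\Diamond_I$, $\Box_I$, and $\forall$, and omit $I=[0,\infty)$ and
irrelevant registers. The size $|\phi|$ counts an interval as one symbol.

If $\exists$ occurs, we require that $D$ is infinite and that every atom
with an $\exists$-bound variable has the empty relation or equality as
its background. Some such condition is needed, since a monitor would
otherwise decide the first-order theory of the backgrounds. Atoms over
frozen variables are unrestricted.

Without loss of generality, bound variables are renamed apart and no
quantifier is vacuous. The \emph{rank} of a formula is the nesting depth
of its quantifiers ($\downarrow$ and $\exists$). Its \emph{width} is the
largest number $|\fv(\psi)|$ of free variables of a subformula $\psi$. One
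parameter refines both.

\begin{definition}
A quantified subformula $\chi=Qy.\,\psi$ is \emph{flat} if $y$ does not
occur in the scope of a quantifier within $\psi$. Its \emph{cost} is
$|\fv(\chi)|+1$ if it is flat, and $|\fv(\chi)|+2$ otherwise. The
\emph{exponent} of a closed formula is the largest cost of its quantified
subformulas, or $1$ if there are none.
\end{definition}

A subformula below $j$ quantifiers has at most $j$ free variables, so rank
$k\geq1$ implies exponent at most $k$. Since
$|\fv(\chi)|=|\fv(\psi)|-1$, width $\ell$ implies exponent at most
$\ell+1$. For width $1$, every quantified subformula is closed and hence
flat, so the exponent is $1$.

\begin{example}
The policy
\[
\mathit{suspicious}\to\frz{c}\Box_{[0,6]}\big(\mathit{transaction}(c)\to
\frz{t}\Diamond_{[0,3]}\mathit{report}(t)\big)
\]
has rank $2$, width $1$, and exponent $1$. It is one of the four data
policies benchmarked in~\cite{Polimon}, three of which have exponent~$1$.
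\end{example}

\subsection{Semantics}

Fix an observation $w$. We define the value $\val{\phi}{i,\nu}$ at
position $i$ under a partial valuation $\nu$. The constant $\true$ and the
connectives $\neg$ and $\vee$ follow Kleene logic. An atom $p(\bar x)$ is
$\bot$ if $\sigma_i(p)$ or some $\nu(x_j)$ is undefined. Otherwise it
states whether $\nu(\bar x)\in\sigma_i(p)$. Let $\tp(i)$ be $\true$ for
time points and $\bot$ for gaps. Let $\mc_I(j,i)$ be $\true$ if
$s-t\in I$ for all $(s,t)\in I_j\times I_i$, $\false$ if this holds for no
such pair, and $\bot$ otherwise. Then
\begin{align*}
\val{{\downarrow}^rx.\,\alpha}{i,\nu}&:=\val{\alpha}{i,\nu[x\mapsto\rho_i(r)]},
\qquad\quad
\val{\exists x.\,\alpha}{i,\nu}:=\textstyle\bigvee_{d\in D}\val{\alpha}{i,\nu[x\mapsto d]},\\
\val{\alpha\until_I\beta}{i,\nu}&:=\textstyle\bigvee_{j\geq i}\big(\tp(j)\wedge\mc_I(j,i)\wedge
\val{\beta}{j,\nu}\wedge\bigwedge_{i\leq h<j}(\tp(h)\to\val{\alpha}{h,\nu})\big),\\
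\val{\alpha\since_I\beta}{i,\nu}&:=\textstyle\bigvee_{j\leq i}\big(\tp(j)\wedge\mc_I(i,j)\wedge
\val{\beta}{j,\nu}\wedge\bigwedge_{j<h\leq i}(\tp(h)\to\val{\alpha}{h,\nu})\big).
\end{align*}
In the first clause, $x$ becomes undefined if $\rho_i(r)$ is. The clauses
for $\downarrow$, $\until$, and $\since$ are those of~\cite{BKZ17,BKZ20}.

We fix the meaning of ``next'' as follows. The formula ${\bigcirc_I}\alpha$
is $\true$ at $i$ if $i$ and $i+1$ are time points, $\mc_I(i+1,i)=\true$,
and $\alpha$ is $\true$ at $i+1$. It is $\false$ if $\alpha$ is $\false$
at every position that could hold the successor. These are the positions
$j$ for which some $t\in I_i$ and $s\in I_j$ satisfy $t<s$, $s-t\in I$,
and $(t,s)\cap\Pt=\emptyset$. Otherwise it is $\bot$. The connective
$\ominus_I$ is the mirror image.

\subsection{Properties}

We encode the values of a formula $\psi$ under $w$ and $\nu$ by two
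signals:
\[
T_\psi:=\Void\cup\bigcup\{I_i\mid\val{\psi}{i,\nu}=\true\},\qquad
F_\psi:=\Void\cup\bigcup\{I_i\mid\val{\psi}{i,\nu}=\false\}.
\]
A \emph{grid} $G$ partitions $\Q$ into \emph{blocks} $[o+nL,o+(n+1)L)$,
$n\in\mathbb{Z}$, for some rationals $o$ and $L>0$. \emph{Core formulas}
are built from input signals, $\emptyset$, and $\Q$ by Boolean
operations, shifts $A^{+c}:=\{t\mid t+c\in A\}$, and the \emph{future
operators}
\begin{align*}
A\cU B&:=\{t\mid\text{some $s>t$ has $s\in B$ and $(t,s)\subseteq A$}\},\\
\cF_GB&:=\{t\mid\text{some $s\geq t$ in the block of $t$ has $s\in B$}\},
\end{align*}
together with the \emph{past operators} $\cS$ and $\cP_G$, which use
$s<t$ and $s\leq t$ instead. We call $s$ a \emph{witness} for $t$. A core
formula is \emph{positive} if every input occurs under an even number of
negations. The \emph{frame signals} are $\Pt$, $\Void$, $(-\infty,0)$,
and $(-\infty,0]$.

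\begin{lemma}\label{lem:translate}
Let $\psi$ be neither an atom $p(\bar x)$ nor quantified. Then $T_\psi$
and $F_\psi$ are given by positive core formulas over the frame signals
and the signals $T_\gamma,F_\gamma$ of the direct subformulas $\gamma$ of
$\psi$. These core formulas depend only on the main connective of $\psi$,
and their size is bounded by an absolute constant.
\end{lemma}

The proof is in Appendix~\ref{app:translate}. The lemma extends the
monotonicity theorem of~\cite{BKZ17} to our logic.

\begin{corollary}\label{cor:mono}
$T_\psi$ and $F_\psi$ can only grow when $w$ is refined or $\nu$ is
extended.
\end{corollary}
\begin{proof}
We use induction on $\psi$. Atoms are immediate, and
Lemma~\ref{lem:translate} covers the connectives. For $\exists$, the
signal $T$ is a union and $F$ is an intersection over $d\in D$. For
${\downarrow}^rx$, membership of $t$ is decided under the value of $r$ at
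time $t$, which changes only from undefined to defined.\qed
\end{proof}

\section{Monitoring Algorithm}\label{sec:monitor}

\subsection{Correctness Requirements}

A \emph{verdict} is a pair $(\tau,b)$ with $b\in\{\true,\false\}$. It is
\emph{valid} for a closed formula $\phi$ and an observation if $\tau$ is
the timestamp of a time point at which $\phi$ has the value $b$.
Following~\cite{BKZ17}, a monitor is \emph{observationally sound} if each
verdict it outputs is valid for the current observation. It is
\emph{observationally complete} if, after each message, it has output all
valid verdicts. By Corollary~\ref{cor:mono}, valid verdicts stay valid.
Messages that bundle several transformations, as in~\cite{BKZ17}, can
therefore be processed one transformation at a time.

\subsection{Data Structure}

An \emph{evaluator} for a positive core formula $\Theta$ maintains a
family of assignments of signals to the inputs of $\Theta$. We call these
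assignments \emph{variants}. One variant is the \emph{base}, whose inputs
are initially empty. Each data value $d$ names a further variant, which
equals the base except where it has been overridden. There are three
operations.
\begin{itemize}
\item $\mathsf{add}(X,K)$ adds the interval $K$ to the base's input $X$.
\item $\mathsf{override}(d,X,t,b)$ permanently sets the truth of $t\in X$
in variant $d$ to $b$.
\item $\mathsf{watch}(t,q)$, where $q$ is a data value, $\exists$, or
$\forall$, requests one report as soon as $t\in\Theta$ holds in variant
$q$, in some variant, or in all variants, respectively.
\end{itemize}
Operations are grouped into \emph{rounds}, and reports are due at the end
of a round. The caller promises that, in every variant, each input after
a round contains that input before the round.

\begin{lemma}\label{lem:evaluator}
There is a deterministic evaluator that executes $M\geq2$ operations in
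total time $2^{O(|\Theta|)}M\log M$.
\end{lemma}

The proof is in Appendix~\ref{app:evaluator}. The bound does not depend on
the number of variants, although one $\mathsf{add}$ can change $\Theta$ in
all of them.

\subsection{Monitor State}\label{sec:state}

Let $\phi$ have width $\ell$, and let $\Dom$ be the set of data values
received so far. Enlarge $D$ by $\ell$ values that never occur in a
message, and let $V$ consist of these values and $\Dom$. A valuation is
\emph{admissible} if it maps $\exists$-bound variables into $V$, and maps
frozen variables into $\Dom$ or leaves them undefined.

Under an admissible valuation $\nu$, it suffices to let $\exists y$ range
over $V$. Indeed, a value outside $\Dom$ occurs in no register and in no
listed tuple, and it is only passed to atoms whose background is empty or
equality. By induction on formulas, truth values are thus invariant under
injective renaming of such values and under enlarging the infinite
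domain. A formula $\exists y.\,\psi$ has fewer than $\ell$ free variables,
so one of the added values is unused by $\nu$. It represents all values
outside $V$.

The monitor's state consists of \emph{tables}. A table for $(\psi,\nu)$ is
a process that reads the messages. It reports a current position, with
its value, the first time that $\psi$ is Boolean there under $\nu$. Only
$O(N)$ positions ever exist, so a table makes $O(N)$ reports. By
Corollary~\ref{cor:mono}, $T_\psi$ is the union of $\Void$ and all
intervals reported with $\true$, and likewise for $F_\psi$. Tables for
atoms are read off the messages in time $O(N\log N)$. We build the other
tables in three ways. In the time bounds, $\phi$ is fixed.

\paragraph{(C1) Connectives.}
The \emph{components} of $\psi$ are its maximal subformulas that are atoms
or quantified. Composing the formulas of Lemma~\ref{lem:translate} gives
two positive core formulas of size $2^{O(|\psi|)}$. They express $T_\psi$
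and $F_\psi$ by the frame signals and the signals of the components.

We run one evaluator for each, with one round per message and no
overrides. Using $\mathsf{add}$, we supply the frame signals and the
components' signals, the latter from deleted gaps and from the reports of
the components' tables. When a position is created, we issue
$\mathsf{watch}(t,\exists)$ for one time $t$ in it. We pass a report on if
the position still exists. This takes $O(N)$ operations. Given the tables
of the components, a table for $(\psi,\nu)$ thus costs $O(N\log N)$.

\paragraph{(C2) Arbitrary Quantifiers.}
Let $\chi=Qy.\,\psi$. We use (C1) to keep a table for each admissible
extension of $\nu$ to $y$. There are $O(N)$ of them. For
$Q={\downarrow}^r$, the value at position $i$ is that of the table for
$\nu[y\mapsto\rho_i(r)]$. For $Q=\exists$, we report a position with
$\true$ once some table does, and with $\false$ once all tables do. A
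counter per position detects the latter. A table for $(\chi,\nu)$ thus
costs $O(N^2\log N)$.

\paragraph{(C3) Flat Quantifiers.}
If $\chi=Qy.\,\psi$ is flat, then every component of $\psi$ that contains
$y$ is an atom. Call such an atom \emph{open} if $\nu$ defines all its
other variables. The remaining components have the same signals for all
values of $y$. The \emph{class} of a value $d$ is the bit vector that
records, for each open atom $p(\bar x)$, whether
$\nu[y\mapsto d](\bar x)$ is in the background of $p$. There are at most
$2^{|\psi|}$ classes.

For each class, we run the two evaluators of (C1) on the following
inputs. The base receives the frame signals and the signals of the
components that are not open atoms. For an open atom, it receives the
signals that a value of this class would have if no tuple were listed.
Suppose that a message lists a tuple for $p$ at time $\tau$, and that the
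tuple equals $\nu[y\mapsto d](\bar x)$ for an open atom $p(\bar x)$. For
each atom there is at most one such $d$. In the same round, we override
the atom's two inputs at $\tau$ with their correct values, in variant $d$
of the evaluators for the class of $d$. That variant then has exactly the
inputs that belong to $\nu[y\mapsto d]$. The evaluators' promise holds by
Corollary~\ref{cor:mono}.

For $Q={\downarrow}^r$, we also keep a (C1) table for $\psi$ with $y$
undefined. Its reports are correct for $\chi$ by
Corollary~\ref{cor:mono}, and it settles the positions where $r$ is
unknown. When a message sets $r$ to $d$ at time $\tau$, we issue
$\mathsf{watch}(\tau,d)$ in the two evaluators for the class of $d$.

For $Q=\exists$, we keep a (C1) table for each of the at most $\ell$
values in the range of $\nu$. All other values have the same class, since
the backgrounds are empty or equality. We use only this class and make
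overrides only for these other values. The base then represents an unused
value of $V\setminus\Dom$, and the variants together represent exactly the
values outside the range of $\nu$. For one time $t$ in each position, we
issue $\mathsf{watch}(t,\exists)$ in the evaluator for $T_\psi$ and
$\mathsf{watch}(t,\forall)$ in the evaluator for $F_\psi$. We combine
these reports with those of the separate tables as in (C2).

In both cases there are $O(N)$ operations, so a table for $(\chi,\nu)$
costs $O(N\log N)$.

\subsection{Main Procedure}

The monitor keeps a table for every quantified subformula $\chi$ and every
admissible valuation of $\fv(\chi)$. It uses (C3) if $\chi$ is flat and
(C2) otherwise. On top of these, it keeps a (C1) table for $\phi$. On each
message it proceeds as follows.
\begin{enumerate}
\item It updates the stored observation and $\Dom$.
\item It visits the tables from the innermost subformulas outward. An
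existing table receives the message and the new reports of the tables it
depends on. A table that is needed for the first time, because $\Dom$ has
grown, receives the whole observation and all their earlier reports in a
single round.
\item It outputs the reports that the table for $\phi$ makes at time
points.
\end{enumerate}

\subsection{Correctness and Complexity}

\begin{theorem}\label{thm:main}
Let $\phi$ be a closed formula with exponent $e$ and width $\ell$. There
are deterministic monitors for $\phi$ that are observationally sound and
complete on every sequence of messages, and that process every prefix of
size $N$ within the following time and space, respectively:
\begin{enumerate}
\item[(a)] $f(|\phi|)\cdot N^e\log N$, where $f(n)=2^{2^{O(n)}}$;
\item[(b)] $c_\ell\cdot|\phi|\cdot N^{\ell+1}\log N$, where $c_\ell$
depends only on $\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
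By induction on subformulas, (C1)--(C3) yield correct tables after every
message. The monitor therefore outputs each verdict exactly when it
becomes valid.

A quantified subformula $\chi$ has $O(N^{|\fv(\chi)|})$ tables. Each takes
time $O(N\log N)$ if $\chi$ is flat and $O(N^2\log N)$ otherwise. This
also holds for tables that start late, since their first round has $O(N)$
operations per evaluator. Summing over $\chi$ gives $O(N^e\log N)$. The
constant is dominated by that of Lemma~\ref{lem:evaluator} for
$|\Theta|=2^{O(|\phi|)}$. Space is bounded by time. This proves (a).

For (b), keep a table for every subformula and every admissible valuation
of its free variables. Apply (C1) to one connective at a time, with the
direct subformulas in the role of the components. The core formulas then
have bounded size. Each subformula has $O(N^\ell)$ tables, at cost
$O(N\log N)$ each. A quantified subformula has only $O(N^{\ell-1})$
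tables, and each combines existing tables as in (C2) in time
$O(N^2\log N)$.\qed
\end{proof}

For formulas without $\exists$, the monitor in (b) accesses the relations
$\sigma_i(p)$ only by membership tests. It thus also applies to arbitrary
relations given by such tests, and so covers the full setting
of~\cite[Theorem~3]{BKZ17}. For propositional MTL, (b) gives
$O(|\phi|\,N\log N)$.

\section{Lower Bounds}\label{sec:lower}

The first two bounds below are unconditional in their models. The others
are reductions on the word RAM, from the following two problems.

In \emph{$k$-OV}, we are given sets $V_1,\dots,V_k$ of $n$ vectors in
$\{0,1\}^m$. We ask for $v_j\in V_j$ such that, in every coordinate, some
$v_j$ is $0$. The strong exponential time hypothesis (SETH) implies that
for all $k\geq2$ and $\varepsilon>0$ there is a $c$ such that $k$-OV with
$m=c\log n$ has no $O(n^{k-\varepsilon})$ algorithm~\cite{Williams,VVW}.

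In \emph{OuMv}, we preprocess an $n\times n$ Boolean matrix $Z$ in
polynomial time and then answer $n$ queries $u^{\top}Zv$ online. The
online matrix-vector (OMv) conjecture implies that the queries cannot be
answered in total time $O(n^{3-\varepsilon})$ for any
$\varepsilon>0$~\cite{HKNS}.

\begin{theorem}\label{thm:lower}
The following hold for observationally sound and complete deterministic
monitors and every $\varepsilon>0$. All formulas are in the logic \MTLd{}
of~\cite{BKZ17}.
\begin{enumerate}
\item[(i)] For some propositional formula, a monitor that only computes
affine functions of timestamps and branches on their signs needs
$\Omega(N\log N)$ steps, even if all timestamps lie in $(0,2)$.
\item[(ii)] For each $k\geq2$ there is a formula of rank and exponent $k$
for which a monitor that accesses the backgrounds as black boxes needs
$\Omega(N^k)$ membership tests.
\item[(iii)] For each $k\geq2$ there is a formula of rank and exponent $k$
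and width $\max(2,k-1)$, with empty backgrounds, for which time
$O(N^{k-\varepsilon})$ would refute SETH.
\item[(iv)] A single algorithm that monitors all formulas of rank and
width $1$ in time $2^{o(|\phi|)}N^{2-\varepsilon}$ would refute SETH.
\item[(v)] For some formula of rank and width $1$, worst-case time
$O(N^{1/2-\varepsilon})$ per message would refute the OMv conjecture. This
holds even if every message has constant size and causes at most one
verdict.
\end{enumerate}
Parts (ii)--(iv) hold already for in-order streams without losses.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. On bounded timestamps, rounding
takes a constant number of comparisons, so our monitor belongs to the
model of~(i). Theorem~\ref{thm:main}(a) is therefore tight for $e=1$ in
that model. For every $e\geq2$, it is tight up to the factor $\log N$ in
the model of~(ii). Under SETH, (iii) and (iv) show that the exponent
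$\ell+1$ in Theorem~\ref{thm:main}(b) is optimal for every $\ell\geq1$
among monitors that are polynomial in $|\phi|$. Under the OMv conjecture,
(v) shows that amortization cannot be avoided.

\section{Related Work}\label{sec:related}

The closest work is that of Basin et al.~\cite{BKZ17,BKZ20}, from which we
take the observations, the three-valued semantics, and the correctness
requirements. Klaedtke~\cite{Polimon} optimizes their graph structure. His
measured running times are linear for propositional formulas and
nonlinear for formulas with data. Metric first-order temporal logic is
monitored over ordered streams in~\cite{MFOTL}, and
TimelyMon~\cite{TimelyMon} processes it out of order and in parallel. We
are not aware of bounds like those of Theorem~\ref{thm:main} for these
monitors. Feng et al.~\cite{Feng} classify offline path checking with
freeze quantifiers by complexity class.

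Storing finite summaries of factors in a balanced tree is a standard
method for dynamic word problems~\cite{FMS}. Amarilli et al.~\cite{ALP}
decide membership in a regular language in constant time per letter when
the letters arrive out of order. Their word length is known in advance,
there is one final verdict, and there are no data values or metric
constraints. Boja\'nczyk and Parys~\cite{BP} evaluate XPath with equality
tests in linear time on a static document. They treat each data value
separately and use shared summaries between its occurrences. Construction
(C3) follows the same idea. Our evaluator additionally maintains the
result under insertions, and it quantifies over all values at every
watched time. Its tree adapts weight-balanced B-trees~\cite{AV}, with the
usual amortization for secondary structures~\cite{WL}.

Several ingredients of the translation are also known. Two Boolean
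evaluations represent a three-valued one in~\cite{BG}. Metric constraints
are replaced by shifted copies of the input in~\cite{ORW}, and by
multiple reading heads in~\cite{Multihead}. Splitting a window at a block
boundary goes back at least to~\cite{vanHerk}. Our translation must
moreover be positive and reproduce the values at gaps exactly. Finally,
the exponent $k$ parallels the $O(m^k)$ baseline for first-order sentences
with $k+1$ quantifiers on structures with $m$ tuples~\cite{GIKW}. The
lower bounds use standard techniques~\cite{DL,Williams,HKNS}.

\section{Conclusion}\label{sec:concl}

Metric first-order temporal properties can be monitored soundly and
completely over unreliable channels, with a running time whose exponent is
optimal for each quantifier rank and, under SETH, for each width. Three
gaps remain. We have not removed the factor $\log N$ for $e\geq2$. The
function $f$ is doubly exponential, whereas our lower bound on it is only
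singly exponential. We also do not claim that the space bounds are
optimal. Our results are asymptotic, and we have not implemented the
monitor.

\appendix

\section{Proof of Lemma~\ref{lem:translate}}\label{app:translate}

We first express some auxiliary operators by positive core formulas of
bounded size. Throughout, $A^{-c}$ is the shift by $-c$.

\subsection{Auxiliary Operators}

\paragraph{Windows.}
For a bounded interval $J$, let $W_JX$ be the set of $t$ such that $X$
meets $t+J$. For $h>0$ and a grid $G$ with block length $h$,
\[
W_{[0,h]}X=\cF_GX\vee(\cP_GX)^{+h},
\]
since $[t,t+h]$ consists of a suffix of one block and a prefix of the
next. With $Y:=W_{[0,h]}X$, we have
\[
W_{(0,2h)}X=(Y\cU Y)\vee(Y\cS Y)^{+h}.
\]
Indeed, the first disjunct holds at $t$ if $X$ meets $(t,t+h]$, and the
second if $X$ meets $[t+h,t+2h)$. Conversely, each disjunct implies that
$Y$ meets $(t,t+h)$, so $X$ meets $(t,t+2h)$. Every $W_J$ is obtained by
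shifting such an open window and adding a disjunct $X^{+c}$ for each
endpoint $c\in J$. For a singleton $J$ only that disjunct remains.

\paragraph{Metric Until.}
Let $U^{>}_I(A,B)$ hold at $t$ if some $s>t$ has $s-t\in I$, $s\in B$, and
$(t,s)\subseteq A$. We may assume that $0\notin I$. Then
$U^>_{(0,\infty)}(A,B)=A\cU B$, and for $a>0$,
\begin{align*}
U^>_{(a,\infty)}(A,B)&=\neg W_{(0,a]}\neg A\wedge(A\cU B)^{+a},\\
U^>_{[a,\infty)}(A,B)&=U^>_{(a,\infty)}(A,B)\vee(\neg W_{(0,a)}\neg A\wedge B^{+a}).
\end{align*}
For bounded $I$ with upward closure $I'$, we have
$U^>_I(A,B)=U^>_{I'}(A,B)\wedge W_IB$, because the earlier of the two
witnesses serves both conjuncts. Let $U_I(A,B)$ be defined in the same way
with $s\geq t$ and $[t,s)\subseteq A$. It equals $A\wedge U^>_I(A,B)$,
with the further disjunct $B$ if $0\in I$. The past versions are
symmetric, as $W_J$ is available for negative $J$ too.

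\paragraph{Whole Positions.}
With $Y:=\neg\Void\wedge\neg X$, let
\[
\All(X):=\neg\Big(Y\vee\Big(\neg\Pt\wedge\big[(\neg\Pt\cU(\neg\Pt\wedge Y))
\vee(\neg\Pt\cS(\neg\Pt\wedge Y))\big]\Big)\Big).
\]
This formula is positive. For $t\in I_i$, it holds at $t$ iff
$I_i\subseteq X$. The reason is that a gap consists of the nonvoid times
that can be reached from any of its elements without meeting a timestamp.

\paragraph{Covering.}
Let $\Cov_L(X,Y)$ hold at $t$ if there are $u\in X$, $y\in Y$, and
$z\in\Pt$ with $u\leq y\leq t\leq z\leq u+L$. For $L=0$, this is
$X\wedge Y\wedge\Pt$. For $L>0$, take a grid with block length $L$, and
let $g\in(u,u+L]$ be the right end of the block of $u$. Then
$\Cov_L(X,Y)$ is the disjunction of the following formulas, one for each
location of $g$:
\begin{align*}
z<g:&\quad \cP(Y\wedge\cP X)\wedge\cF\Pt,\\
t<g\leq z:&\quad \cP\big(Y\wedge\cP(X\wedge(\cP\Pt)^{+L})\big),\\
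y<g\leq t:&\quad \cF\big(\Pt\wedge\cF((X\wedge\cF Y)^{-L})\big),\\
g\leq y:&\quad \cP Y\wedge\cF\big(\Pt\wedge\cF(X^{-L})\big).
\end{align*}
Each formula asserts the existence of $u$, $y$, and $z$ in the stated
case. It places the points before $g$ in the block of $u$ and the others
in the block of $u+L$. The inequalities between the two groups then hold
automatically.

\subsection{The Connectives}

We have $T_\true=\Q$ and $F_\true=\Void$. Negation swaps $T$ and $F$.
Furthermore, $T_{\alpha\vee\beta}=T_\alpha\vee T_\beta$ and
$F_{\alpha\vee\beta}=F_\alpha\wedge F_\beta$.

\paragraph{Until Is False.}
By definition, $\alpha\until_I\beta$ is not $\false$ at $i$ iff some
$j\geq i$ has $\mc_I(j,i)\neq\false$, $\beta$ is not $\false$ at $j$, and
$\alpha$ is not $\false$ at any time point $h$ with $i\leq h<j$. For
$t\in I_i$ and $s\in I_j$ with $t\leq s$, the timestamps in $[t,s)$ are
exactly those of these time points. Hence
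\[
F_{\alpha\until_I\beta}=\Void\vee
\All\big(\neg U_I(\neg(\Pt\wedge F_\alpha),\neg F_\beta)\big).
\]

\paragraph{Until Is True.}
Put $A:=T_\alpha$ and $B:=\Pt\wedge T_\beta$. By definition,
$\alpha\until_I\beta$ is $\true$ at $i$ iff a single $s\in B$ witnesses
$U_I(A,B)$ for all $t\in I_i$. We claim that
\[
T_{\alpha\until_I\beta}=\Void\vee\big(\All(U_I(A,B))\wedge C\big),
\]
where $C:=\Q$ if $I$ is unbounded. If $I$ has endpoints $a\leq b<\infty$,
then $C:=\Cov_{b-a}(B^{+b},\Pt\vee H)$, where $H$ is $(-\infty,0]$ if
$b\in I$ and $(-\infty,0)$ otherwise. In this case, $C$ holds at $t$ iff
there are $s\in B$, $y\in\Pt\cup H$, and $z\in\Pt$ with
\begin{equation}\label{eq:cover}
s-b\leq y\leq t\leq z\leq s-a.
\end{equation}
At a time point, $U_I(A,B)$ implies $C$ by taking $y=z=t$, so the claim
holds there.

Now let $I_i$ be a gap and $t\in I_i$. For bounded $I$, suitable $y$ and
$z$ in~\eqref{eq:cover} exist iff $s-I_i\subseteq I$. For $I_i=(c,d)$,
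both conditions say that $s-b\leq c$ and $d\leq s-a$. For $I_i=[0,d)$,
both say that $d\leq s-a$ and that $s<b$ or $s=b\in I$. For $d=\infty$,
both fail. A common witness therefore implies both conjuncts of the
claim.

Conversely, suppose that both conjuncts hold. Choose a witness for each
$t\in I_i$, and let $s_2$ be the largest of them, which exists as $B$ is
finite. Each witness lies beyond the gap, so $I_i\subseteq A$. It follows
that, for all $t\in I_i$, we have $[t,s_2)\subseteq A$ and $s_2-t$ is at
least some element of $I$. If $I$ is unbounded, $s_2$ is a common witness.
Otherwise $C$ provides $s_1\in B$ with $s_1-I_i\subseteq I$, and
$\min(s_1,s_2)$ is a common witness.

\paragraph{Since.}
The arguments are mirrored, with $C:=\Cov_{b-a}(B^{-a},\Pt)$ for bounded
$I$. This expresses $s+a\leq y\leq t\leq z\leq s+b$ for some $s\in B$ and
$y,z\in\Pt$. For a gap, such $y$ and $z$ exist iff $I_i-s\subseteq I$.
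Both conditions fail for a gap $[0,d)$ and for the unbounded gap, so $H$
is not needed.

\paragraph{Next and Previous.}
Directly from the definition,
\begin{align*}
T_{\bigcirc_I\alpha}&=\Void\vee U^>_I(\Void,\Pt\wedge T_\alpha),\\
F_{\bigcirc_I\alpha}&=\Void\vee\All\big(\neg U^>_I(\neg\Pt,\neg F_\alpha)\big).
\end{align*}
Note that $U^>_I(\Void,\cdot)$ never holds inside a gap. The case of
$\ominus_I$ is symmetric. All the resulting formulas are positive.\qed

\section{Proof of Lemma~\ref{lem:evaluator}}\label{app:evaluator}

A shift commutes with every operator, provided that the grid is shifted
along. We push all shifts to the inputs and treat each shifted input as a
new input. Each operation then becomes at most $|\Theta|$ operations. From
now on $\Theta$ has no shifts, and $O(\cdot)$ hides factors
$2^{O(|\Theta|)}$.

\subsection{Contexts and Summaries}

Let $\Theta$ contain $n$ occurrences of future and past operators. A
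\emph{context} is a vector $c\in\{0,1\}^n$ indexed by these occurrences.
We evaluate $\Theta$ on an interval $J$ under $c$ from the inputs on $J$
alone. Add virtual points $\vdash$ and $\dashv$ immediately before and
after $J$. A virtual point belongs to a block if that block extends across
the corresponding end of $J$, and otherwise to no block.

We proceed from the innermost subformulas outward. Let $\theta$ be
$A\cU B$ or $\cF_GB$, with its arguments already evaluated to subsets of
$J$. Add $\dashv$ to $B$ if $c_\theta=1$, and apply the definition of
$\theta$ within $J\cup\{\vdash,\dashv\}$. This gives the value of $\theta$
on $J$. Its value at $\vdash$ is the bit that $J$ \emph{emits} for
$\theta$. Past operators are symmetric. The \emph{summary} of $J$ maps
each context to the vector of emitted bits.

\paragraph{(B1) Composition.}
Let $J$ be the concatenation of $J_1$ and $J_2$. A context $c$ of $J$
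\emph{induces} contexts of the parts. For a future operator $\theta$, the
part $J_2$ receives $c_\theta$, and $J_1$ receives the bit emitted by
$J_2$. Past operators are symmetric. This is not circular, since the bit
emitted for $\theta$ depends only on the context bits of $\theta$ and of
the operators inside it.

Under the induced contexts, evaluation on the parts agrees with evaluation
on $J$. Moreover, $J$ emits what $J_1$ emits for future operators and what
$J_2$ emits for past operators. This follows by induction on $\theta$. For
a future operator, take $t\in J_1\cup\{\vdash\}$. A point $s$ to the right
of $J_1$ is a witness for $t$ iff two conditions hold: $s$ is a witness
for the left virtual point of $J_2$, and the right virtual point of $J_1$,
when added to $B$, is a witness for $t$.

For a concatenation of $O(1)$ intervals, we can thus compute the summary
and the induced contexts from the summaries of the parts in time $O(1)$.
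The \emph{actual context} of $J$ is the one induced by the zero context of
$\Q$. Its bits record the existence of witnesses outside $J$ in the true
evaluation. Hence it yields the true values on $J$ and induces the actual
contexts of any parts of $J$.

\paragraph{(B2) Monotonicity.}
Order the bit of $\theta$ by $0<1$ if $\theta$ occurs under an even number
of negations, and by $1<0$ otherwise. As $\Theta$ is positive, an
induction shows that the value of $\Theta$, the emitted bits, and the
induced contexts are monotone in the inputs and in the context. Inputs
only grow. For a fixed interval and a fixed variant, the actual context
therefore changes at most $n$ times and the summary at most $n2^n$ times.

\paragraph{(B3) Constant Inputs.}
If all inputs are constant on $J$, its summary can be computed in time
$O(1)$. Consider an open interval on which $A$ and $B$ are constant. There
$A\cU B$ and $A\cS B$ are constant. If $B$ holds on it, so does $\cF_GB$.
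Otherwise $\cF_GB$ is false on it, except possibly in the last block that
it meets, where $\cF_GB$ is constant. The operator $\cP_G$ is symmetric.
Each operator thus increases the number of constant pieces by at most a
constant factor, and we find the pieces by rounding.

\subsection{The Tree}

Operations place \emph{tokens} on the time line: $\mathsf{add}$ at the
finite endpoints of $K$, and the others at $t$. The tokens of
$\mathsf{override}(d,\dots)$ and $\mathsf{watch}(t,d)$ are \emph{owned} by
variant $d$. A time that carries a token is a \emph{breakpoint}.

The leaves of the tree are the breakpoints and the maximal open intervals
without tokens. The latter are the nodes of level $0$. A node of level
$i\geq1$ is an open interval. Its children partition it and alternate
between nodes of level $i-1$ and breakpoints. The root is $\Q$. We
maintain that a node of level $i$ contains fewer than $4^i$ tokens.

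After placing a token, we restore this invariant bottom-up. A node of
level $i$ with $4^i$ tokens is \emph{split}: it is replaced in its parent
by two nodes of level $i$ and the breakpoint between them. Splitting the
root creates a new root. For $i=0$, we cut at the new token. For $i\geq1$,
consider the child that contains the median token. If it is a breakpoint,
we cut there. Otherwise we cut at an adjacent breakpoint child. Each half
has at most $(\frac12+\frac14)4^i$ tokens, so the closure of each half has
at least $4^{i-1}$.

It follows that the height is $O(\log M)$. A new node needs at least
$4^{i-1}$ further tokens before it splits, so there are $O(M/4^i)$ splits
at level $i$. The degree is also bounded. Every interval child of a node
of level $i$ has at least $4^{i-2}$ tokens in its closure. Except for the
first and the last child, these closures lie inside the node, and a token
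lies in at most two of them. So there are at most $34$ interval children.

\subsection{Stored Data}

A variant is \emph{present} at a node if it owns a token in it, and
\emph{absent} otherwise. An absent variant has the base's inputs on that
node, although its context may differ. The base is absent everywhere. Let
$C(v)$ be the set of actual contexts of the node $v$ in the variants that
are absent from $v$. We store the following.
\begin{itemize}
\item Each node stores its summary in the base, and each leaf the base's
input bits.
\item Each node $v$ stores a \emph{record} for each present variant. The
record contains the variant's summary of $v$, its actual contexts of $v$
and of the children of $v$, and links to its records at the parent and
the children. At a breakpoint, it also contains the variant's overrides.
\item Each node $u$ with parent $v$ stores, for each context $c$, the
number $\mathit{cnt}_u(c)$ of variants that are present at $v$, absent
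from $u$, and have actual context $c$ at $u$.
\item Each node $v$ stores the downward closure and the upward closure of
$C(v)$ in the order of (B2).
\item Each breakpoint stores the numbers of present variants in which
$\Theta$ holds and fails there.
\end{itemize}
A dictionary leads from a data value to its record at the root. For each
input, a search tree holds the leaves where the base's bit is not yet set.

At the root, $C$ contains only the zero context. For a child $u$ of $v$,
\begin{equation}\label{eq:C}
C(u)=g_u(C(v))\cup\{c\mid\mathit{cnt}_u(c)>0\},
\end{equation}
where $g_u$ gives the context induced at $u$ under the base's summaries.
Since $g_u$ is monotone, each closure of $C(u)$ is computable in time
$O(1)$ from the corresponding closure of $C(v)$.

These data decide every watch in time $O(1)$. For $\mathsf{watch}(t,d)$,
the record of $d$ at $t$ provides the context and the overrides. For
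$\mathsf{watch}(t,\exists)$, we test whether $\Theta$ holds in some
present variant, or holds with the base's bits under some context in the
downward closure of $C(\{t\})$. For $\mathsf{watch}(t,\forall)$, we test
whether it holds in all present variants and under all contexts in the
upward closure. By (B2), passing to the closures does not change the
answers. Equal watches share a list. We examine a watch at the end of its
first round, and afterwards only when the data that it reads have changed.

\subsection{Updates and Their Cost}

\paragraph{Phase 1: Tokens.}
A round first places its tokens, without changing any input. Contexts,
summaries, and the sets $C(v)$ are defined by intervals and do not depend
on the shape of the tree. A split at level $i$ therefore affects only the
data at the new nodes and their parent, and the counters of their
children. We rebuild these by (B1), (B3), and~\eqref{eq:C}. New leaves
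inherit their input bits. Only $O(4^i)$ records are involved, and we group
them by variant using one scratch pointer per variant. So the split costs
$O(4^i)$, plus $O(\log M)$ for the search trees if $i=0$. All splits
together cost $O(M\log M)$.

If the token has an owner, we then create the owner's missing records on
the path from the root to the token. They copy the base's summaries and
obtain their contexts from above. We adjust the counters and recompute the
closures along this path. The set $C(v)$ is unchanged for every node $v$
off the path. This costs $O(\log M)$ per token. In total, $O(M\log M)$
records are created or rebuilt.

\paragraph{Phase 2: Inputs.}
We next apply the additions and overrides to the leaves. The search trees
find the leaves affected by an $\mathsf{add}$. Only $O(M)$ leaves ever
exist, and each is removed from each search tree at most once. This costs
$O(M\log M)$ in total.

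We then recompute summaries in a bottom-up pass. A top-down pass
recomputes contexts, counters, and closures. Both passes use one worklist
per level, where a breakpoint counts as one level below its parent. An
item is recomputed only if something it depends on has changed. Every
summary, context, and closure is thus written at most once in this phase,
and with its correct value.

It remains to count the recomputations. Between two rebuilds, a record or
a summary of the base depends on $O(1)$ summaries, contexts, and input
bits. Each of these belongs to a fixed interval and a fixed variant, so it
changes $O(1)$ times by (B2). Hence there are $O(M\log M)$ recomputations
of records and summaries, and as many updates of counters.

For the closures, note that the set of variants absent from $v$ is fixed
during Phase~2, and that their contexts only increase. So the downward
closure of $C(v)$ only grows and the upward closure only shrinks. Each can
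change at most $2^n$ times before a token is next placed in $v$. There are
$O(M)$ nodes, and each token lies in $O(\log M)$ of them. The closures
therefore change $O(M\log M)$ times in total. Each change causes $O(1)$
recomputations at the children. The total time is $O(M\log M)$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

In (ii)--(v), time points are sent in order with integer timestamps, and
each bounded gap is deleted at once. Unless stated otherwise, letters are
complete, predicates not mentioned are false or empty, and registers not
mentioned hold a dummy value. The formulas there negate only atoms. Such a
formula is $\true$ at a time point iff it holds on the finite word of
time points, where a literal counts as satisfied if its value is $\true$.

\paragraph{(i)}
Take $\Diamond_{[1,1]}\true$. By (T1) messages only, send the timestamps
$\tau_j:=j/(n+1)$ for $1\leq j\leq n$, followed by distinct timestamps
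$s_1,\dots,s_n\in(1,2)$. The formula is $\true$ at $\tau_j$ if $\tau_j+1$
is one of the $s_h$, and it is $\bot$ there otherwise. For a permutation
$\pi$, let $s^\pi:=(1+\tau_{\pi(1)},\dots,1+\tau_{\pi(n)})$. On this
input, all verdicts $(\tau_j,\true)$ must be output.

Suppose that $s^\pi$ and $s^{\pi'}$ follow the same branch, with
$\pi\neq\pi'$. Sign conditions on affine functions define a convex set.
So $(1-\delta)s^\pi+\delta s^{\pi'}$ follows this branch as well, for
every small rational $\delta>0$. For this input, some $\tau_j+1$ is not a
timestamp. Yet the monitor outputs a verdict whose time is affine in the
input and tends to $\tau_j$ as $\delta\to0$. This contradicts soundness.
Hence there are at least $n!$ branches, and one has length at least
$\log_3n!$.

\paragraph{(ii)}
Take $\Diamond\frz{x_1}\Diamond\frz{x_2}\cdots\Diamond\frz{x_k}
p(x_1,\dots,x_k)$. Send $n$ time points with distinct register values and
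no listed tuples, and let the background of $p$ be empty. Suppose that the
monitor never tests some $k$-tuple of these values taken in order of time.
Then its run is the same when this tuple alone forms the background. In
that case it must output $\true$ for the first time point, while for the
empty background it must not. So it makes at least $\binom nk$ tests.

\paragraph{(iii)}
Let $\psi:=\neg\mathit{one}\vee\bigvee_{j<k}\frz{y}\Diamond
\mathit{zero}(x_j,y)$, and take
\[
\Diamond\Big(s_1\wedge\frz{x_1}\cdots\Diamond\Big(s_{k-1}\wedge\frz{x_{k-1}}
\Diamond\big(s_k\wedge(\psi\until\mathit{end})\big)\Big)\cdots\Big).
\]
This formula has the stated rank, exponent, and width. Given an instance
of $k$-OV, we send the following time points.
\begin{enumerate}
\item For $j=1,\dots,k-1$ and each $v\in V_j$, one time point with $s_j$
and the identifier of $v$ in the register.
\item For each $u\in V_k$, a time point with $s_k$; then, for each
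coordinate $c$ with $u_c=1$, a time point with $\mathit{one}$ and $c$ in
the register; then a time point with $\mathit{end}$.
\item A last time point that lists $\mathit{zero}(v,c)$ for all
$v\in V_1\cup\dots\cup V_{k-1}$ and all $c$ with $v_c=0$.
\end{enumerate}
At the start of the segment for $u$, the formula $\psi\until\mathit{end}$
is $\true$ iff, in each coordinate where $u$ is $1$, one of the frozen
vectors is $0$. So the first time point receives the verdict $\true$ iff
the instance has a solution. Since $N=O(nm)$, time $O(N^{k-\varepsilon})$
would solve $k$-OV in time $O((nm)^{k-\varepsilon})$.

\paragraph{(iv)}
For an instance of $2$-OV with $m=c\log n$, take
\[
\Diamond\Big(s_1\wedge\frz{x}\Diamond\big(s_2\wedge
\textstyle\bigwedge_{h\leq m}(\neg\mathit{one}_h\vee\Diamond\mathit{zero}_h(x))\big)\Big).
\]
Send $V_1$ as in (iii). For each $u\in V_2$, send one time point with
$s_2$ and with $\mathit{one}_h$ whenever $u_h=1$. A last time point lists
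$\mathit{zero}_h(v)$ for all $v\in V_1$ with $v_h=0$. Again the first time
point receives $\true$ iff there is a solution. Here $|\phi|=O(m)$ and
$N=O(nm)$, so the time would be $n^{2-\varepsilon+o(1)}$ for every $c$.

\paragraph{(v)}
Let $\gamma:=\neg\mathit{switch}\until\mathit{on}$, and take
\[
\mathit{first}\wedge\Diamond\frz{x}\big(p(x)\wedge\gamma\wedge
\Diamond(q(x)\wedge\gamma)\big).
\]
To preprocess the matrix $Z$, send a time point with $\mathit{first}$.
Then, for each row $i$, send one time point for each entry $Z_{ij}=1$,
with the value $(i,j)$ in the register and in $p$. Close the row by a time
point with $\mathit{switch}$. Then do the same for each column, with $q$
in place of $p$. The predicate $\mathit{on}$ is left undefined at the
switches and is false elsewhere. Thus $N=O(n^2)$. Every time point but the
first receives the verdict $\false$ as soon as its letter is known.

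At an entry's time point, $\gamma$ is $\true$ iff $\mathit{on}$ is known
to hold at the next switch. For a query $(u,v)$, send at most $2n$
messages of type (T3) that set $\mathit{on}$ at the switches of the rows
in $u$ and the columns in $v$. The first time point receives $\true$ iff
$u^\top Zv=1$. Afterwards, undo the monitor's memory writes. With
worst-case time $O(N^{1/2-\varepsilon})$ per message, where we may assume
$\varepsilon<1/2$, the preprocessing is polynomial and the $n$ queries
take time $O(n^{3-2\varepsilon})$.\qed

\end{document}
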